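# Subdivisions of all oriented cycles in strong digraphs of large chromatic number

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of Cohen, Havet, Lochet and Nisse that every strongly connected digraph of sufficiently large chromatic number contains a subdivision of any given oriented cycle. For a cycle with $n$ vertices and $\beta$ blocks, chromatic number $O(n\min\{\beta,\log n\})$ suffices. For two blocks this is the linear bound asked for by Kim, Kim, Ma and Park. We also prove the bispindle conjecture of Cohen, Havet, Lochet and Lopes, with a quadratic bound. Finally, we determine the strong digraphs all of whose subdivisions are forced in this way.

## 1. Introduction

Digraphs are finite and have no loops or parallel arcs; opposite arcs are allowed. The chromatic number $\chi(D)$ is that of the underlying graph. *Strong* means strongly connected, and a *dipath* is a directed path. A *subdivision* is obtained by replacing arcs with internally disjoint dipaths. The *blocks* of an oriented path, or of a non-directed oriented cycle, are its maximal dipaths. We write $C(k_1,\dots,k_\beta)$ for the oriented cycle with consecutive block lengths $k_1,\dots,k_\beta$.

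Call a digraph $F$ *forced* if every strong digraph of sufficiently large chromatic number contains a subdivision of $F$.

### Previous results

Bondy [8] proved that a strong digraph $D$ with at least two vertices has a directed cycle of length at least $\chi(D)$. So directed cycles are forced. Addario-Berry, Havet and Thomassé [1] asked for an analogue for cycles with two blocks, which led to the following conjecture.

**Conjecture A** (Cohen, Havet, Lochet and Nisse [11]; see also [10]). Every oriented cycle is forced.

For strong digraphs with no subdivision of $C(k,\ell)$, the bound $\chi=O((k+\ell)^4)$ was proved in [11]. Kim, Kim, Ma and Park [15] improved it to $O((k+\ell)^2)$ and asked for $O(k+\ell)$. The quadratic bound is still the one recorded in the 2026 paper of Zheng, Lu, Wang and Chen [19], which finds the exact bound for Hamiltonian digraphs when $k+\ell\ge6$.

Beyond two blocks, Conjecture A was known for:

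- $C(1,1,1,1)$ [11];
- $C(k,1,1,1)$ [2];
- $C(k_1,1,k_3,1)$ [5];
- $C(k,1,1,1,1,1)$ [6].

It was also known when the host digraph is Hamiltonian [12]. To our knowledge it was open for $C(2,2,2,2)$ and for every cycle with at least eight blocks.

The *bispindle* $B(k_1,k_2;k_3)$ consists of three internally disjoint dipaths: two from $x$ to $y$, of lengths $k_1$ and $k_2$, and one from $y$ to $x$, of length $k_3$.

**Conjecture B** (Cohen, Havet, Lochet and Lopes [10]). Every bispindle $B(k_1,k_2;k_3)$ is forced.

The case $k_2=1$ was proved in [10], with a superexponential bound. The case $k_3=1$ is the subject of [3], and Hamiltonian hosts are treated in [4].

### New results

We prove both conjectures. The first follows from a reduction of cycles to paths that loses only constant factors. Let $\pi(N,\beta)$ be the least integer such that every digraph with $\chi>\pi(N,\beta)$ contains a subdivision of every oriented path with at most $N$ vertices and at most $\beta$ blocks.

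**Theorem 1.** Let $C$ be a non-directed oriented cycle with $n$ vertices and $\beta$ blocks. If a strong digraph $D$ contains no subdivision of $C$, then
$$\chi(D)\le 12\,\pi(3n+\beta-1,\ \beta).$$

We combine this with three known results. Each holds for an arbitrary digraph $H$.

- If $\chi(H)\ge(\beta+3)N/2$, then $H$ contains every oriented path with $N$ vertices and $\beta$ blocks (Bessy, Gonçalves and Reinald [7]).
- There is an absolute constant $c$ such that, for $N\ge2$, if $\chi(H)\ge cN\log N$, then $H$ contains every oriented tree with $N$ vertices (Fan, Lu and Chen [14]).
- If $\chi(H)\ge N\ge4$, then $H$ contains every oriented path with $N$ vertices and two blocks (Addario-Berry, Havet and Thomassé [1]).

Since $\beta\le n$, these give the three parts of the following corollary, in order.

**Corollary 2.** Conjecture A is true. For $C$ and $D$ as in Theorem 1:

1. $\chi(D)\le24(\beta+3)n$;
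2. $\chi(D)=O(n\log n)$, with an absolute implied constant;
3. if $C=C(k,\ell)$, then $\chi(D)\le36(k+\ell)$.

The complete digraph on $n-1$ vertices contains no subdivision of $C$. So the order of magnitude is optimal for each fixed number of blocks, and is always within a factor $O(\log n)$ of optimal. Only part 2 uses the recent preprint [14].

**Theorem 3.** Let $k\ge2$. Every strong digraph $D$ with $\chi(D)>6k(k+3)$ contains a subdivision of $B(k,k;k)$. In particular, Conjecture B is true.

**Theorem 4.** Let $F$ be a strong digraph with at least one arc. Every subdivision of $F$ is forced if and only if $F$ is a directed cycle or a bispindle $B(k_1,k_2;k_3)$.

We also show that strong connectivity in Theorem 1 cannot be weakened to the existence of a spanning out-tree (Proposition 11).

### Method

In a connected graph, some breadth-first level has at least half the chromatic number. This fails for directed distance, because arcs can go back many levels. We instead grow a strong subdigraph, alternately absorbing all its in-neighbours and all its out-neighbours, each time adding a minimal set of vertices. One of the resulting layers has at least a third of the chromatic number. Minimality gives each vertex of a layer a route back to the earlier layers that uses only vertices it dominates. We use these routes to close paths into cycles.

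The idea of finding a path in one level and closing it through earlier levels is used in [11]. Dominators are a standard tool for flow graphs [17]. Section 4 uses the final forests of El-Sahili and Kouider [13].

## 2. Layers

Let $S$ and $W$ be disjoint vertex sets of a digraph $D$. An *access path* to $v\in W$ is a dipath ending at $v$ whose first vertex is in $S$ and whose other vertices are in $W$.

For $u,v\in W$, say that $u$ *dominates* $v$, written $u\preceq v$, if every access path to $v$ contains $u$. If also $u\ne v$, write $u\prec v$ and say that $u$ *properly dominates* $v$. Put
$$W(u)=\{v\in W:u\preceq v\}.$$
An *exit* is a vertex of $W$ with an out-neighbour in $S$.

The pair $(S,W)$ is a **layer** of $D$ if:

- **(L1)** $S$ is nonempty and $D[S]$ is strong;
- **(L2)** every vertex of $W$ has an access path;
- **(L3)** for every $w\in W$, the set $W(w)$ contains an exit.

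**Lemma 5.** Let $D$ be strong and let $S$ satisfy (L1). Then there is a layer $(S,W)$ such that $D[S\cup W]$ is strong and $S\cup W$ contains all in-neighbours of vertices of $S$.

*Proof.* Let $X$ be the set of vertices outside $S$ with an out-neighbour in $S$. Choose an inclusion-minimal set $W$ that satisfies (L2) and $X\subseteq W\subseteq V(D)\setminus S$. Such a set exists, since $V(D)\setminus S$ satisfies (L2).

Let $w\in W$. Each $v\in W\setminus W(w)$ has an access path avoiding $w$. Its initial segments also avoid $w$, so it avoids all of $W(w)$. Hence $W\setminus W(w)$ satisfies (L2). By minimality, $W(w)$ meets $X$. This proves (L3).

Each $w\in W$ therefore lies on an access path to an exit. So $D[S\cup W]$ is strong. ∎

The *reverse* of a digraph is obtained by reversing all its arcs.

**Lemma 6.** Let $D$ be strong and let $q\ge1$. Suppose that $\chi(D[W])\le q$ whenever $(S,W)$ is a layer of $D$ or of its reverse. Then $\chi(D)\le3q$.

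*Proof.* Let $S_0=L_0$ consist of one vertex. For $i\ge1$, apply Lemma 5 to $S_{i-1}$, in $D$ if $i$ is odd and in its reverse if $i$ is even. Let $(S_{i-1},L_i)$ be the resulting layer, and put $S_i=S_{i-1}\cup L_i$.

The set $S_{i+2}$ contains all in-neighbours and all out-neighbours of vertices of $S_i$. Hence the sets $L_i$, some possibly empty, partition $V(D)$. Also, no arc joins $L_i$ and $L_j$ when $j\ge i+3$. Take three disjoint palettes of $q$ colours, and colour $L_i$ from palette $i\bmod 3$. ∎

### Basic facts about domination

Fix a layer $(S,W)$. Considering initial segments of access paths shows that $\preceq$ is a partial order.

The dominators of any vertex $v$ form a chain. Indeed, suppose that $u$ and $u'$ dominate $v$, and that $u$ precedes $u'$ on an access path to $v$. An access path to $u'$ avoiding $u$ could be continued to a walk to $v$ avoiding $u$. So $u\preceq u'$.

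In particular, **if $y$ and $z$ are incomparable, then $W(y)\cap W(z)=\emptyset$.** We need four more facts.

**(F1)** *Every arc from $(S\cup W)\setminus W(z)$ to $W(z)$ has head $z$.*

The tail is in $S$ or has an access path avoiding $W(z)$. Adding the arc gives an access path to the head, and this path must contain $z$.

**(F2)** *An access path to $z$ meets $W(z)$ only in $z$. If $y\preceq z$, there is a dipath from $y$ to $z$ inside $(W(y)\setminus W(z))\cup\{z\}$.*

The first statement follows from (F1). For the second, take the segment from $y$ to $z$ of an access path to $z$. It cannot leave $W(y)$, since it could re-enter only at $y$.

**(F3)** *Every $w\in W$ has a dipath to $S$ whose vertices, except the last, lie in $W(w)$.*

This follows from (L3) and (F2).

Let $h(v)$ be the number of proper dominators of $v$. An arc $uv$ of $D[W]$ is a *tree arc* if $u$ is the largest proper dominator of $v$. In that case $h(v)=h(u)+1$. A *climbing path* is a dipath of $D[W]$ with no tree arc.

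**(F4)** *If $v$ lies on a climbing path and $z\prec v$, then $z$ properly dominates every vertex preceding $v$ on the path. In particular, no vertex of a climbing path properly dominates a later one.*

It suffices to consider one non-tree arc $uv$. Let $z'$ be the largest proper dominator of $v$. Then $z'\preceq u$ by (F1), and $z'\ne u$. So $z\preceq z'\prec u$.

## 3. Proof of Theorem 1

Write $\beta=2b$. Going around $C$, let the block lengths be $a_1,c_1,\dots,a_b,c_b$, where the $a_i$ belong to forward blocks and the $c_i$ to backward blocks. These lengths sum to $n\ge3$.

In Lemmas 7–9, $D$ contains no subdivision of $C$, and $(S,W)$ is a layer of $D$.

A **ladder** is a chain $z_0\prec z_1\prec\dots\prec z_n$ whose vertices all lie on one climbing path. By (F4), that path visits them in the order $z_n,\dots,z_0$. Write $z\ll z'$ if there is a ladder with $z_0=z$ and $z_n=z'$.

We first show that no arc jumps over a ladder.

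**Lemma 7.** If $z\ll z'$ and $uv$ is an arc of $D[W]$ with $z'\preceq u$, then $z\prec v$.

*Proof.* Let $z=z_0\prec\dots\prec z_n=z'$ be a ladder, and put $Z_i=W(z_i)$. Then $Z_0\supset\dots\supset Z_n$.

*Claim.* Let $0\le i<m<j\le n$. There is an oriented path from $z_i$ to $z_j$ inside $(Z_i\setminus Z_j)\cup\{z_j\}$ that consists of a forward block of length at least $m-i$ followed by a backward block of length at least $j-m$.

To prove the claim, use (F2) to choose a dipath $A$ from $z_i$ to $z_m$ inside $(Z_i\setminus Z_m)\cup\{z_m\}$. Let $L$ be the segment of the ladder's climbing path from $z_j$ to $z_m$. By (F4), every vertex of $L$ is properly dominated by $z_{m-1}$, and none is properly dominated by $z_j$. So both $A$ and $L$ lie in $(Z_i\setminus Z_j)\cup\{z_j\}$.

Let $x$ be the first vertex of $A$ that lies on $L$.

- We have $z_{m-1}\prec x$. By (F1), the segment $A[z_i,x]$ contains the distinct vertices $z_i,\dots,z_{m-1},x$. So its length is at least $m-i$.
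- By (F4), all vertices of $L[z_j,z_{m+1}]$ are properly dominated by $z_m$, so none lies on $A$. Thus $L[z_j,x]$ contains the distinct vertices $z_j,\dots,z_{m+1},x$. So its length is at least $j-m$.

These two segments meet only in $x$. Their union proves the claim.

Now split $[0,n]$ into consecutive intervals of lengths $a_1+c_1,\dots,a_b+c_b$. Apply the claim to the $r$-th interval $[i,j]$ with $m=i+a_r$. The sets $Z_i\setminus Z_j$ for different intervals are disjoint, so the resulting paths concatenate to an oriented path $R$ from $z_0$ to $z_n$. It has exactly $2b$ blocks, of lengths at least $a_1,c_1,\dots,a_b,c_b$. Its interior lies in
$$I=Z_0\setminus(Z_n\cup\{z_0\}).$$

Suppose that $z_0\not\prec v$. We build a directed walk from $z_n$ to $z_0$ avoiding $I$. First go from $z_n$ to $u$ inside $Z_n$, using (F2), and take the arc $uv$.

- If $v\preceq z_0$, continue along the dipath from $v$ to $z_0$ given by (F2).
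- Otherwise $v$ and $z_0$ are incomparable, so $W(v)\cap Z_0=\emptyset$. Use (F3) to go from $v$ to $S$. Move inside $D[S]$ to the start of an access path to $z_0$, and follow that path.

In both cases the part of the walk from $v$ onwards meets $Z_0$ only in $z_0$.

The walk contains a dipath from $z_n$ to $z_0$ avoiding $I$. Adding this dipath to $R$ lengthens the first block and closes the cycle. The result is a subdivision of $C$, a contradiction. ∎

**Lemma 8.** The set $W$ can be partitioned into four sets such that, for each of these sets $U$, every dipath of $D[U]$ is a climbing path and contains at most $n$ pairwise comparable vertices.

*Proof.* For $v\in W$, let $\lambda(v)$ be the largest $t\ge0$ for which there is a sequence
$$x_1\ll x_1'\preceq x_2\ll x_2'\preceq\dots\preceq x_t\ll x_t'\preceq v.$$
We claim that $|\lambda(u)-\lambda(v)|\le1$ for every arc $uv$ of $D[W]$.

Given such a sequence for $v$ with $t\ge1$, we have $x_t\prec v$. Then $x_t\preceq u$ by (F1), so $\lambda(u)\ge t-1$. Given such a sequence for $u$ with $t\ge1$, Lemma 7 gives $x_t\prec v$, so $\lambda(v)\ge t-1$. This proves the claim.

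Partition $W$ according to the parities of $h$ and $\lambda$, and let $U$ be a part. Then $D[U]$ has no tree arc, and $\lambda$ is constant along each of its dipaths. If such a dipath contained $n+1$ pairwise comparable vertices, they would form a ladder $z_0\prec\dots\prec z_n$. This would give $\lambda(z_n)\ge\lambda(z_0)+1$, a contradiction. ∎

Define an oriented path $P$ as follows. Delete a sink from $C$. At each end of the remaining path, attach a dipath with $n+b$ new vertices, directed away from that end. Then $P$ has $3n+2b-1$ vertices, $2b$ blocks and $b$ sources.

**Lemma 9.** If $U$ is one of the sets in Lemma 8, then $D[U]$ contains no subdivision of $P$.

*Proof.* Suppose that $P'\subseteq D[U]$ is a subdivision of $P$. Delete the $n+b$ outermost vertices at each end of $P'$. This leaves a path $Q$ with distinct ends $p$ and $q$, which has two properties:

- Adding a new vertex, with arcs to it from $p$ and $q$, turns $Q$ into a subdivision of $C$.
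- The $b$ sources of $P'$ lie in $Q$, and every vertex of $Q$ is reachable in $Q$ from one of them.

We show that there is a directed walk from $p$ to $S$ that meets $Q$ only in its first vertex.

Let $p\to y_1\to\dots\to y_{n+b}$ be the end of $P'$ beyond $p$. Let $Y$ be the set of those $y_i$ that do not properly dominate $y_1$. The other $y_i$, together with $y_1$, form a chain. By Lemma 8 there are at most $n-1$ of these other vertices, so $|Y|\ge b+1$.

If $y_i\prec y_j$, then $y_i\prec y_1$ by (F4). So the vertices of $Y$ are pairwise incomparable, and the sets $W(y)$ for $y\in Y$ are pairwise disjoint. We can therefore choose $y\in Y$ such that $W(y)$ contains no source of $P'$.

The set $W(y)$ is disjoint from $Q$. Otherwise some dipath in $Q$ would start at a source outside $W(y)$ and enter $W(y)$. By (F1) it would contain $y$, but $y\notin V(Q)$.

Now follow $P'$ from $p$ to $y$ and apply (F3). This gives the required walk. The same argument applies to $q$.

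Fix $s\in S$. Extend both walks inside $D[S]$ to $s$, and shorten them to dipaths $R_p$ and $R_q$. These meet $Q$ only in $p$ and $q$, respectively. Let $t$ be the first vertex of $R_p$ that lies on $R_q$. Then $t\notin V(Q)$, and
$$Q\cup R_p[p,t]\cup R_q[q,t]$$
is a subdivision of $C$, a contradiction. ∎

*Proof of Theorem 1.* By Lemmas 8 and 9, every layer $(S,W)$ of $D$ satisfies
$$\chi(D[W])\le4\,\pi(3n+\beta-1,\beta).$$
The reverse of $D$ contains no subdivision of the reverse of $C$, which also has $n$ vertices and $\beta$ blocks. So the same bound holds for layers of the reverse of $D$. Lemma 6 completes the proof. ∎

## 4. Proof of Theorem 3

Let $D$ be a strong digraph with no subdivision of $B=B(k,k;k)$. Since $B$ is isomorphic to its reverse, the reverse of $D$ has the same property. By Lemma 6, it suffices to prove that $\chi(D[W])\le2k^2+6k$ for each layer $(S,W)$ of $D$.

By (L2), the digraph $D[S\cup W]$ has a spanning out-forest $T$ whose roots are exactly the vertices of $S$. For $w\in W$, let $A_w$ be the dipath of $T$ from $S$ to $w$, and let $d(w)$ be its length. Choose $T$ to maximise $\sum_{w\in W}d(w)$. In this section, the words *ancestor*, *descendant*, *child* and *leaf* refer to $T$.

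The forest has two useful properties.

- **Every leaf in $W$ is an exit.** If $w\preceq x$, then $w$ lies on $A_x$. So a leaf dominates only itself, and (L3) applies.
- **Vertices of $W$ with equal $d$ are nonadjacent.** If $uv$ is an arc with $d(u)=d(v)$, then making $u$ the parent of $v$ increases the sum.

**Lemma 10.** Let $x\in W$ with $d(x)\ge k$. There are no dipaths $Q_1,Q_2$ of length $k$ in $D[W]$, both starting at $x$, such that:

1. $A_x$, $Q_1$ and $Q_2$ pairwise meet only in $x$;
2. no proper descendant of the last vertex of $Q_1$ or of $Q_2$ lies on $A_x\cup Q_1\cup Q_2$.

*Proof.* Suppose they exist. Let $s$ be the first vertex of $A_x$, and let $q_i$ be the last vertex of $Q_i$. From $q_i$, follow $T$ to a leaf, take an arc to $S$, and move inside $D[S]$ to $s$. This gives a dipath $R_i$ that meets $A_x\cup Q_1\cup Q_2$ only in its ends.

Let $y$ be the first vertex of $R_1$ on $R_2$. The three dipaths
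$$Q_1\cup R_1[q_1,y],\qquad Q_2\cup R_2[q_2,y],\qquad R_2[y,s]\cup A_x$$
are internally disjoint and have length at least $k$. They form a subdivision of $B$, a contradiction. ∎

Let $g(w)$ be the maximum length of a dipath of $T$ starting at $w$. We colour $W$ in three parts.

**Vertices with $d<k$.** Colour them by the value of $d$. This uses at most $k-1$ colours.

**Vertices with $d\ge k$ and $g<k$.** For $0\le j<k$, let $X_j$ be the set of these vertices with $g=j$. No vertex of $X_j$ is a proper ancestor of another. So two dipaths of length k in $D[X_j]$ sharing only their first vertex would satisfy both conditions of Lemma 10.

Thus $D[X_j]$ omits an oriented path with two blocks and $2k+1\ge5$ vertices. By [1], $\chi(D[X_j])\le2k$. This part therefore needs at most $2k^2$ colours.

**Vertices with $d\ge k$ and $g\ge k$.** Call this set $M$. Neither of the following can occur:

- a vertex $x\in M$ with two children in $M$;
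- an arc $xv$ of $D[M]$ such that neither end is an ancestor of the other.

In the first case, take $Q_1$ and $Q_2$ in $T$ through the two children. In the second, take $Q_1$ in $T$, and let $Q_2$ start with $xv$ and continue in $T$. Either choice contradicts Lemma 10.

If a dipath of $T$ has both ends in $M$, then it lies in $M$. It follows that $T[M]$ is a disjoint union of dipaths, and that every arc of $D[M]$ has both ends on the same one.

Let $v_1v_2\dots v_m$ be one of these dipaths. Consider indices $p<q<r<s$ that are congruent modulo $k$.

Suppose that $v_pv_r$ and $v_qv_s$ are both arcs. Then
$$v_p\to v_r\to\dots\to v_s\qquad\text{and}\qquad v_p\to\dots\to v_q\to v_s$$
are internally disjoint dipaths of length greater than $k$. There is also a return dipath: follow $T$ from $v_s$ to a leaf, pass through $S$, and follow $A_{v_p}$. It has length at least $k$ and is internally disjoint from the other two. This gives a subdivision of $B$.

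Suppose instead that $v_rv_p$ and $v_sv_q$ are both arcs. Then
$$v_r\to v_p\to\dots\to v_q,\qquad v_r\to\dots\to v_s\to v_q,\qquad v_q\to\dots\to v_r$$
form a subdivision of $B$. So neither pair of arcs occurs.

Fix a residue modulo $k$, and place the vertices $v_i$ with that residue in order on a line. Draw the forward arcs between them above the line and the backward arcs below it. We have shown that no two arcs cross. So the underlying graph is planar, and hence 5-colourable. Using a separate palette for each residue gives $\chi(D[M])\le5k$.

Altogether $\chi(D[W])\le(k-1)+2k^2+5k<2k^2+6k$. This proves Theorem 3. ∎

## 5. An obstruction, and the proof of Theorem 4

The next construction is a form of Burling's [9], described in the style of on-line colouring games [16]. Its cycle property is close to the description of holes in Burling graphs by Pournajafi and Trotignon [18]. We give a full proof.

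**Proposition 11.** For every $c\ge1$ there is an acyclic digraph $H$ with a spanning out-tree such that $\chi(H)\ge c$ and every oriented cycle of $H$ has a block of length one.

*Proof.* A *diagram* of order $m$ is a graph on $\{1,\dots,m\}$ that contains all edges $\{i,i+1\}$ and has no two edges $\{p,r\},\{q,s\}$ with $p<q<r<s$. A vertex $i$ is *visible* if there is no edge $\{p,r\}$ with $p<i<r$. Write $G|i$ for the restriction of $G$ to $\{1,\dots,i\}$.

The vertices of $H$ are the diagrams of order between $1$ and $2^c$. For each diagram $G$ of order $m$ and each edge $\{i,m\}$ of $G$, put an arc from $G|i$ to $G$. Then $H$ is acyclic, and every vertex is reachable from the diagram of order one.

*Chromatic number.* Fix a proper colouring of $H$. Give vertex $i$ of a diagram $G$ the colour of $G|i$. This colours each diagram properly, and colours do not change when a diagram is extended. We prove the following by induction on $j\ge1$.

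> Let $G$ have order $m$, where $m+2^j-1\le2^c$. Then $G$ can be extended by at most $2^j-1$ new vertices so that $\{m,m+1\}$ is the only edge between old and new vertices, and $j$ visible new vertices have distinct colours.

For $j=1$, add one vertex. To pass from $j$ to $j+1$, apply the statement twice in succession. This gives sets $X$ and then $Y$, each consisting of $j$ visible vertices with distinct colours. The vertices of $X$ stay visible during the second extension.

If $X\cup Y$ has at least $j+1$ colours, we are done. Otherwise $X$ and $Y$ have the same colours. Add one more vertex, adjacent to the previous last vertex and to all of $Y$. The result is a diagram, since the vertices of $Y$ were visible. The new vertex and the vertices of $X$ are visible and have $j+1$ distinct colours.

Taking $m=1$ and $j=c$ gives $\chi(H)\ge c$.

*Cycles.* Order the vertices of $H$ by restriction. This is a tree order in which adjacent vertices are comparable, so every connected subgraph has a least vertex.

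Let $Z$ be an oriented cycle of $H$. Let $a$ be its least vertex, and let $w$ be the least vertex of the path $Z-a$. Choose a neighbour $y\ne w$ of $a$ on $Z$. Then $a$ is a source of $Z$, and $w<y$.

Suppose that the other neighbour of $y$ on $Z$ is greater than $y$. Follow $Z-a$ from $y$ to $w$. Some step goes from a vertex $z>y$ to a vertex $w'\not\ge y$. Since $w'$ is comparable with $z$, we get
$$a<w'<y<z.$$
The arcs $ay$ and $w'z$ then correspond to a forbidden pair of edges in the diagram $z$. This contradiction shows that $y$ is a sink of $Z$. So the arc $ay$ is a block. ∎

In particular, $H$ contains no subdivision of any oriented cycle whose blocks all have length at least two.

*Proof of Theorem 4.* Sufficiency follows from Bondy's theorem and Theorem 3.

For necessity, let $F'$ be obtained by subdividing every arc of $F$ once, and suppose that $F'$ is forced. Take $H$ from Proposition 11 with $c$ large. Add a vertex $t_0$, an arc from every vertex of $H$ to $t_0$, and an arc from $t_0$ to the root of $H$. The resulting digraph $D$ is strong, so it contains a subdivision of $F'$.

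Every oriented cycle of this subdivision is directed or has all blocks of length at least two. So every such cycle contains $t_0$, which has out-degree one. It follows that $F'$ has a vertex $t$ of out-degree one that lies on all its oriented cycles. Using the reverse of $D$ instead, we find a vertex $s$ of in-degree one that lies on all oriented cycles of $F'$.

Every arc of $F'$ lies on a directed cycle, and all these cycles contain the unique arc leaving $t$. So the underlying graph of $F'$ is 2-connected. Therefore $F'-t$ and $F'-s$ are oriented trees. Counting arcs shows that $s$ and $t$ have the same total degree
$$\delta=|A(F')|-|V(F')|+2.$$

If $\delta=2$, then $F'$ is a directed cycle. Suppose that $\delta\ge3$, so that $s\ne t$. Since
$$\sum_{v\in V(F')}(\deg v-2)=2(\delta-2),$$
all other vertices have degree two. Thus $F'$ consists of $\delta$ internally disjoint paths between $s$ and $t$. They are dipaths because $F'$ is strong, and exactly one of them starts at $t$.

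By [10], there are strong digraphs of arbitrarily large chromatic number with no three internally disjoint dipaths having the same initial vertex and the same terminal vertex. Hence $\delta=3$. So $F'$, and therefore $F$, is a bispindle $B(k_1,k_2;k_3)$. ∎

## 6. What remains open

Let $f(n)$ be the largest chromatic number of a strong digraph that has no subdivision of some oriented cycle with at most $n$ vertices. Put $\pi(n)=\pi(n,n)$. For $n\ge3$,
$$\pi(n)<f(2n)\qquad\text{and}\qquad f(n)\le12\,\pi(4n).$$

The second inequality follows from Theorem 1 and Bondy's theorem. For the first, take a digraph of chromatic number $\pi(n)$ with no subdivision of some $n$-vertex oriented path $P$. Add a vertex joined in both directions to all others. The result is strong and has chromatic number $\pi(n)+1$. It has no subdivision of a $2n$-vertex cycle containing two disjoint copies of $P$, since one of the two subdivided copies would avoid the new vertex.

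So the logarithm in Corollary 2 can be removed if and only if $\pi(n)=O(n)$. This would follow from Burr's conjecture that chromatic number $2n-2$ forces every oriented tree on $n$ vertices. We also leave open the best constant for cycles with two blocks, and whether Theorem 3 holds with a linear bound.

## References

1. L. Addario-Berry, F. Havet, S. Thomassé, Paths with two blocks in $n$-chromatic digraphs, *J. Combin. Theory Ser. B* 97 (2007), 620–626.
2. D. Al-Mniny, Subdivisions of four blocks cycles in digraphs with large chromatic number, *Discrete Appl. Math.* 305 (2021), 71–75.
3. D. Al-Mniny, On bispindles $B(k_1,k_2;1)$ in strongly connected digraphs with large chromatic number, *Australas. J. Combin.*
4. D. Al-Mniny, S. Ghazal, Remarks on the subdivisions of bispindles and two-blocks cycles in highly chromatic digraphs, arXiv:2010.10787.
5. D. Al-Mniny, S. Zayat, About subdivisions of four blocks cycles $C(k_1,1,k_3,1)$ in digraphs with large chromatic number, arXiv:2308.13640.
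6. H. Ayoub, S. Zayat, D. Al-Mniny, Subdivisions of six-blocks cycles $C(k,1,1,1,1,1)$ in strong digraphs, arXiv:2505.15446.
7. S. Bessy, D. Gonçalves, A. Reinald, Oriented trees in $O(k\sqrt k)$-chromatic digraphs, a subquadratic bound for Burr's conjecture, arXiv:2402.19351 (revised version).
8. J. A. Bondy, Diconnected orientations and a conjecture of Las Vergnas, *J. London Math. Soc.* (2) 14 (1976), 277–282.
9. J. P. Burling, *On coloring problems of families of polytopes*, PhD thesis, University of Colorado, 1965.
10. N. Cohen, F. Havet, W. Lochet, R. Lopes, Bispindles in strongly connected digraphs with large chromatic number, *Electron. J. Combin.* 25(2) (2018), P2.39.
11. N. Cohen, F. Havet, W. Lochet, N. Nisse, Subdivisions of oriented cycles in digraphs with large chromatic number, *J. Graph Theory* 89 (2018), 439–456.
12. M. El Joubbeh, Subdivisions of oriented cycles in Hamiltonian digraphs with small chromatic number, *Discrete Math.* 346 (2023).
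13. A. El-Sahili, M. Kouider, About paths with two blocks, *J. Graph Theory* 55 (2007), 221–226.
14. L. Fan, J. Lu, Y. Chen, A near-linear upper bound for Burr's conjecture, arXiv:2609.18175.
15. R. Kim, S.-J. Kim, J. Ma, B. Park, Cycles with two blocks in $k$-chromatic digraphs, *J. Graph Theory* 88 (2018), 592–605.
16. T. Krawczyk, B. Walczak, On-line approach to off-line coloring problems on graphs with geometric representations, *Combinatorica* 37 (2017), 1139–1179.
17. T. Lengauer, R. E. Tarjan, A fast algorithm for finding dominators in a flowgraph, *ACM Trans. Program. Lang. Syst.* 1 (1979), 121–141.
18. P. Pournajafi, N. Trotignon, Burling graphs revisited, part II: Structure, *European J. Combin.* 116 (2024).
19. R. Zheng, J. Lu, X. Wang, Y. Chen, Two-block cycles and chromatic number of Hamiltonian digraphs, arXiv:2607.08664.
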